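\documentclass[aps,prl,twocolumn]{revtex4-1}
\usepackage{amsmath,amsfonts}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}

\begin{document}

\title{Epidemic threshold in anomalous random networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Time varying random networks with renewal activation describe contacts that come in bursts. Their epidemic threshold has been computed for waiting times of finite mean and exponential recovery. For the dinner party model of Zhang and Li we prove an exact threshold formula for susceptible-infected-recovered spreading, with no moment condition on the waiting times or the infectious periods. We then treat power laws with largest activation exponent $\alpha_*<1$ and recovery exponent $\beta$. For $\beta>\alpha_*$ no outbreak is possible. For $\beta<\alpha_*$ the threshold is zero and an outbreak reaches every node. For $\beta=\alpha_*$ we obtain the threshold in closed form. It can be positive even though every infective has an infinite mean number of secondary cases.
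\end{abstract}

\maketitle

\section{Introduction}

Random graphs have been studied since Erd\H{o}s and R\'enyi \cite{ER}, and they are now standard models of contact patterns. A basic question about any such model is when an infection can spread in it. For contacts that change in time, Perra et al.\ \cite{Perra} answered this question in the activity driven network, whose nodes create short-lived links at Poisson times. Epidemics at group gatherings with Poisson timing are treated in Refs.~\cite{BN,Cortez}.

Human contacts are bursty, and Moinet et al.\ \cite{Moinet} replaced the Poisson times by renewal processes. The closest result to ours is due to Mancastroppa et al.\ \cite{Manc}. They derived the susceptible-infected-susceptible (SIS) threshold of this network for exponential recovery and waiting times of finite mean. They point out that their stationary method does not apply when the mean is infinite. Henderson et al.\ \cite{HKK} recently obtained thresholds for renewal processes on links, with a fixed infectious period and again a finite mean. Zhang and Li \cite{ZL} introduced the dinner party model, in which activation and recovery may both follow power laws of infinite mean. They proposed a linear fractional equation for the infection, but did not obtain a threshold.

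When both means are infinite, the network never becomes stationary and the basic reproduction number can diverge, so the usual criteria do not apply. Here we prove a threshold formula that covers finite and infinite means together. It contains a term, absent from Ref.~\cite{ZL}, for the burst of parties that follows the infection of a host. For power laws we evaluate the formula and find three regimes, and at their common boundary this term alone sets the threshold.

\section{Renewal process and the renewal bounds}

Consider a renewal process started at time $0$. Let $\psi$ be the probability density function (PDF) of its waiting times, $\Psi(t)=\int_t^\infty\psi$ their tail and $\bar\tau\le\infty$ their mean. Let $n(t)$ count the renewals in $(0,t]$, and put $M(t)=\E n(t)$ and $h=M'$. With a hat for the Laplace transform, $\hat h=\hat\psi/(1-\hat\psi)$. The renewal property gives \cite{Feller}
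\begin{gather}
M(s+t)\le M(s)+M(t)+1,\label{sub}\\
\E[n(t)(n(t)-1)]\le 2M(t)^2,\label{sec}\\
\Psi(t)M(t)\le\int_0^t h(s)\Psi(t-s)\,ds=1-\Psi(t).\label{last}
\end{gather}
We also use the key renewal theorem \cite{Feller}. For nonincreasing integrable $g\ge0$,
\begin{equation}
\lim_{t\to\infty}\int_0^t h(s)g(t-s)\,ds=\frac1{\bar\tau}\int_0^\infty g,\label{key}
\end{equation}
where $1/\infty=0$. Below, $c$ and $C$ are positive constants that may depend on the model parameters but not on time or network size.

\section{Time varying random networks and the dinner party epidemic}

\subsection{Time varying random networks}

We first recall the known threshold. Let nodes of type $\theta$ have waiting times of finite mean $\bar\tau_\theta$ and renewal density $h_\theta$, and let each activation create one link. Infection crosses a link with probability $p$, and recovery occurs at rate $\kappa$. According to Ref.~\cite{Manc}, the infection-free state of the SIS model is stable when
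\begin{equation}
p\Big\langle\frac1{\kappa\bar\tau_\theta}\Big\rangle
+p\Big\langle\frac{\hat h_\theta(\kappa)}{\kappa\bar\tau_\theta}\Big\rangle^{1/2}<1,\label{manc}
\end{equation}
where $\langle\cdot\rangle$ averages over types. For Poisson activation this is the condition of Ref.~\cite{Perra}.

\subsection{Dinner party epidemic and its branching limit}

In the dinner party model \cite{ZL}, each of $N$ nodes receives an independent type $\theta$ with law $\mu$. It holds parties at the times of its own renewal process, or clock, which starts at $0$ and has PDF $\psi_\theta$. We write $\bar h=\langle h_\theta\rangle$ and $\bar M=\langle M_\theta\rangle$. We assume that $\psi_\theta>0$ on $(0,\infty)$ and that
\begin{equation}
U(t)=\sup_\theta M_\theta(t)<\infty\quad\text{for all }t.
\end{equation}

A party is instantaneous and consists of the host and $m\ge1$ guests chosen uniformly from the other nodes. Each member who arrives infective infects each susceptible member independently with probability $p\in(0,1]$. An infective recovers permanently after an independent period $D\in(0,\infty)$ with tail $\Psi_r(t)=\PP(D>t)$. One node is infected at time $0$.

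Let $Z_N$ be the number of nodes ever infected. The outbreak probability is
\begin{equation}
P_\infty(p)=\lim_{K\to\infty}\lim_{N\to\infty}\PP(Z_N>K).
\end{equation}
As in the classical theory \cite{BD}, the epidemic has a branching limit. We call an individual a host case or a guest case according to its role at the party where it was infected. The first case counts as a guest case. The limit obeys the following rules.

(i) A guest case has a type with law $\mu$ and an independent clock started at time $0$. The clock of a host case restarts at its infection time.

(ii) At each of its own parties, an infective produces a binomial$(m,p)$ number of guest cases.

(iii) An infective is invited by hosts of type in $d\theta$ at rate $mh_\theta(t)\mu(d\theta)$. Each invitation produces a host case of that type with probability $p$, and independently a binomial$(m-1,p)$ number of guest cases.

Appendix A proves the convergence and shows that the mean number of cases by any finite time is finite. It follows that $P_\infty$ is the probability that this branching process has infinitely many cases.

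\subsection{Infection equations and the threshold}

Define
\begin{align}
w_\theta(t)&=\int_0^t h_\theta(u)\Psi_r(u)\Psi_r(t-u)\,du,\\
\cA\phi(t)&=\int_0^t\phi(s)\bar h(s)\Psi_r(t-s)\,ds,\\
\cB\phi(t)&=\Big\langle\int_0^t\phi(s)h_\theta(s)w_\theta(t-s)\,ds\Big\rangle.
\end{align}
On average, $pm\,w_\theta(t)$ of the guests infected at the later parties of a host case are infective a time $t$ after the infection of that host.

Let $I(t)$ be the mean number of infectives in the branching process, and $G(t)$ the mean number of these that are guest cases. The clock of a guest case is independent of its infection time and infectious period, so it holds parties at mean rate $\bar h$. Rules (i)--(iii) therefore give
\begin{align}
I&=G+pm\,\cA I,\label{eqI}\\
G&=\Psi_r+pm\,\cA G+pm(m-1)\cA I+p^2m^2\cB I.\label{eqG}
\end{align}

If the restart of the host's clock is ignored and the nodes are identical, $\cB$ is replaced by $\cA^2$. Then $I=\Psi_r+pm(m+1)\cA I$, which is the content of Eqs.~(15)--(17) of Ref.~\cite{ZL} to leading order in $1/N$. This replacement is exact for identical Poisson clocks, but we shall see that it fails for power laws.

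The threshold is governed by the total masses of the two kernels. Put
\begin{align}
a_\theta(t)&=\int_0^t h_\theta(s)\Psi_r(t-s)\,ds,\\
b_\theta(t)&=\int_0^t a_\theta(t-u)\Psi_r(u)h_\theta(u)\,du.\label{btheta}
\end{align}
Then $a(t)=\langle a_\theta(t)\rangle=\cA1(t)$ and $b(t)=\langle b_\theta(t)\rangle=\cB1(t)$. These quantities look backward from time $t$, like the instantaneous reproduction number of Fraser \cite{Fraser}. They can stay finite when the mean number of future cases per infective is infinite.

\medskip
\noindent\textbf{Theorem 1.} \emph{Suppose that $A=\sup_{\theta,t}a_\theta(t)<\infty$, and that $a(t)\to a$ and $b(t)\to b\in[0,\infty]$. Put}
\begin{equation}
p_c=\frac{2/m}{(m+1)a+\sqrt{(m-1)(m+3)a^2+4b}}.\label{pc}
\end{equation}
\emph{If instead $a(t)\to\infty$, put $p_c=0$. In both cases $P_\infty(p)=0$ for $p<p_c$ and $P_\infty(p)>0$ for $p>p_c$.}
\medskip

Here $p_c=0$ if $b=\infty$, and $p_c=\infty$ if $a=b=0$. With finitely many types, $a<\infty$ already implies $A<\infty$. The proof is in Sec.~\ref{proof}.

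In the usual activity driven network the guests do not meet one another. The terms with the factor $m-1$ then drop out of the infection equations, and the same proof gives $p_c=1/[m(a+\sqrt b)]$.

\subsection{One example}

Let $\E D<\infty$, and put $B_\theta(t)=\int_0^t\Psi_rh_\theta$. By Eq.~\eqref{sub}, both $a_\theta(t)$ and $B_\theta(\infty)$ are at most $[1+U(1)]\sum_{j\ge0}\Psi_r(j)<\infty$. Equation~\eqref{key} and dominated convergence give
\begin{equation}
a=\Big\langle\frac{\E D}{\bar\tau_\theta}\Big\rangle,\qquad
b=\Big\langle\frac{\E D\;B_\theta(\infty)}{\bar\tau_\theta}\Big\rangle.
\end{equation}
For exponential recovery $B_\theta(\infty)=\hat h_\theta(\kappa)$, and for $m=1$ the condition $p<p_c$ becomes Eq.~\eqref{manc}. If all $\bar\tau_\theta$ are infinite there is no outbreak, in agreement with Ref.~\cite{Manc}.

If $\E D=\infty$ and $\langle1/\bar\tau_\theta\rangle>0$, we apply Eq.~\eqref{key} to $\Psi_r$ cut off at a large time. Fatou's lemma gives $a(t)\to\infty$, so $p_c=0$. There remains the case in which all the means are infinite.

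\subsection{The other example}

Take the power laws of Ref.~\cite{ZL}, allowing two time scales:
\begin{equation}
\Psi_\alpha(t)=\Big(\frac{\tau_0}{t+\tau_0}\Big)^{\alpha},\qquad
\Psi_r(t)=\Big(\frac{\tau_r}{t+\tau_r}\Big)^{\beta},
\end{equation}
with $\beta>0$. The type is the exponent $\alpha\in(0,\alpha_*]$, where $\alpha_*<1$ is the top of the support of $\mu$.

\medskip
\noindent\textbf{Theorem 2.} \emph{(i) If $\beta>\alpha_*$, then $P_\infty(p)=0$ for every $p$.}

\emph{(ii) If $\beta<\alpha_*$, then $P_\infty(p)>0$ for every $p>0$, and $\PP(Z_N=N)\to P_\infty(p)$.}

\emph{(iii) If $\beta=\alpha_*$ and $\mu(\alpha>\beta-\epsilon)/\epsilon\to f\in[0,\infty]$ as $\epsilon\downarrow0$, then}
\begin{equation}
p_c=\frac1m\Big(\frac{\tau_0}{\tau_r}\Big)^{\beta}
\sqrt{\frac{\pi}{f\,\sin(\pi\beta)\,\ln2}}.\label{crit}
\end{equation}

The thresholds follow from Theorem 1 and the limits of $a(t)$ and $b(t)$ computed in Appendix C. The final size in (ii) is proved in Sec.~\ref{final}.

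When $0<f<\infty$ in (iii), one has $a=0$, so the threshold is set entirely by $b$. For instance, let $\alpha$ be uniform on $(0,1/2]$, with $\beta=1/2$ and $\tau_r=\tau_0$. Then
\[
p_c=\frac1m\sqrt{\frac{\pi}{2\ln2}}\approx\frac{1.505}{m}.
\]
The basic reproduction number cannot detect this transition. Appendix C shows that, for $f>0$, every case has an infinite mean number of offspring at every $p>0$.

For identical nodes with $\alpha=\beta$, one has $f=\infty$ and $p_c=0$. Replacing $b$ by $a^2$, as the equation of Ref.~\cite{ZL} does, would give the positive value $(\tau_0/\tau_r)^\beta/[m(m+1)]$.

\section{Extinction and outbreak in anomalous random networks}\label{proof}

When $A<\infty$ we write
\begin{equation}
x=pma,\qquad y=pm(m-1)a+p^2m^2b.
\end{equation}
For $0<p_c<\infty$, the quantity $x+\sqrt y$ increases strictly with $p$, and solving $(1-x)^2=y$ with $x\le1$ gives Eq.~\eqref{pc}. Thus $p<p_c$ means $x+\sqrt y<1$ and $p>p_c$ means $x+\sqrt y>1$. This also holds when $p_c$ is $0$ or $\infty$.

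\subsection{Memory of the kernels}

Assume $A<\infty$. We show that the kernels put little mass on early times. Since $\Psi_r(t)M_\theta(t)\le a_\theta(t)$, we have $\Psi_r(t)U(t)\le A$ and
\[
B_\theta(t)\le\int_0^{M_\theta(t)}\!\min\Big(1,\frac Az\Big)dz\le A+A\ln_+\frac{U(t)}A.
\]
Splitting the integral for $w_\theta(t)$ at $t/2$ gives
\[
w_\theta(t)\le\Psi_r(t/2)\,[B_\theta(t)+A].
\]

For $n\ge1$ let $t_n=\inf\{t\ge1:U(t)>e^n\}$. These times are finite and tend to infinity. Define
\begin{equation}
k(t)=n^2\quad\text{for }t_n\le t<t_{n+1},\label{k}
\end{equation}
and $k(t)=0$ for $t<t_1$.

Fix $\epsilon\in(0,1)$ and put $n'=\lceil(1-\epsilon)n\rceil$. Let $n$ be large and $t\in[t_n,t_{n+1})$. Then $U(t)\le e^{n+1}$ and $U(2t)>e^n$, so Eq.~\eqref{sub} gives $U(t/4)\ge e^n/9$. Hence $t_{n'}\le t/4$ and $\Psi_r(t/4)\le9Ae^{-n}$. For $s\le t_{n'}$, both $\Psi_r(t-s)$ and $w_\theta(t-s)$ are therefore at most $Cne^{-n}$. Also $M_\theta(t_{n'})\le e^{n'}$, so
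\begin{equation}
(\cA+\cB)1_{[0,t_{n'}]}(t)\le Cne^{-\epsilon n}\to0.\label{forget}
\end{equation}

This has two consequences as $t\to\infty$. For bounded $\phi\ge0$,
\begin{equation}
\limsup\cA\phi\le a\limsup\phi.\label{up}
\end{equation}
Next, $k(s)\ge(1-\epsilon)^2k(t)$ for $s\ge t_{n'}$, and $\epsilon$ is arbitrary. So for any $\phi\ge0$,
\begin{equation}
\liminf\frac{\cA\phi}{k}\ge a\liminf\frac\phi k.\label{low}
\end{equation}
Both statements hold with $\cB$ and $b$ in place of $\cA$ and $a$, the first provided $b<\infty$.

\subsection{Extinction in anomalous random networks}

Let $x+\sqrt y<1$. Choose $x'>x$ and $y'>y$ with $x'+\sqrt{y'}<1$. Let $I^*$ and $G^*$ be the suprema of $I$ and $G$ over $[0,t]$, which are finite by Appendix A. Since $a(t)\to a$ and $b(t)\to b$, Eqs.~\eqref{eqI} and \eqref{eqG} give
\[
I^*\le C+G^*+x'I^*,\qquad G^*\le C+x'G^*+y'I^*.
\]
Hence $[(1-x')^2-y']I^*\le C$, and $I$ is bounded.

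Now let $I_\infty$ and $G_\infty$ be the upper limits of $I$ and $G$. By Eq.~\eqref{up},
\[
I_\infty\le G_\infty+xI_\infty,\qquad G_\infty\le xG_\infty+yI_\infty.
\]
Thus $(1-x)^2I_\infty\le yI_\infty$, which forces $I_\infty=0$. The probability that an infective exists at time $t$ tends to zero, and so $P_\infty=0$.

\subsection{Outbreak in anomalous random networks}

Let $p>p_c$. We supply the process with $k(t)$ infectives and show that, with positive probability, it returns at least $k(t)$ at all large times.

The family of a case consists of the case and all its descendants through rule (ii) alone. Its family of depth $j$ uses at most $j$ such steps. The cluster of an invitation is the union of the families of the cases it produces. This grouping is analogous to the local clumps of household models \cite{BMS}.

Let $Y(t)$ be the number of infectives. Invitations occur at total rate $m\bar h(t)Y(t-)$ and start independent clusters. We can therefore use a Poisson embedding \cite{BM}. Take a Poisson process of points $(s,z)\in(0,\infty)^2$ with intensity $m\bar h(s)\,ds\,dz$, and mark each point with an independent cluster started at time $s$. A point is used if $z\le Y(s-)$. Then $Y$ counts the infectives in the used clusters and in the family of the first case.

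We shall truncate the clusters. Let $Y_k(t)$ count the infectives at time $t$ in the truncated clusters of all points with $z\le k(s)$. We need three properties.

(a) For some $\delta>0$, $\E Y_k(t)\ge(1+\delta)k(t)$ for large $t$.

(b) The number $X$ of infectives at time $t$ in one truncated cluster satisfies $\E X^2\le C\,\E X$, uniformly in $s$ and $t$.

(c) The mean number of cases in these clusters infected before $t_{n+1}$ is at most $e^{Cn}$.

\medskip
First suppose $A<\infty$. Since $x+\sqrt y>1$, there is a $J$ with $x+y\sum_{j=0}^Jx^j>1$; we take $J=0$ if $b=\infty$. In each cluster keep the host's family to depth $J+1$ and the guests' families to depth $J$. As in Eqs.~\eqref{eqI} and \eqref{eqG},
\begin{align*}
\E Y_k={}&pm\,\cA k\\
&+\sum_{j=0}^J(pm\cA)^j\big[pm(m-1)\cA+p^2m^2\cB\big]k.
\end{align*}
Repeated use of Eq.~\eqref{low} gives (a). Property (b) is proved in Appendix B. Before $t_{n+1}$ there are on average at most $mn^2e^{n+1}$ points under the graph of $k$, and each case holds on average at most $e^{n+1}$ parties. This gives (c).

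Next suppose $a(t)\to\infty$. Define $t_n$ and $k$ with $\bar M$ in place of $U$, and keep only the host case of each cluster. Then $X\le1$, and (b) and (c) are immediate. Let $t\in[t_n,t_{n+1})$ with $n$ large. Because $\Psi_r(t-s)$ is nondecreasing in $s$, the interval $[0,t_{n-1}]$ carries at most the fraction $\bar M(t_{n-1})/\bar M(t)\le1/e$ of $a(t)$. Hence
\[
\E Y_k(t)\ge pm(1-1/e)\,a(t)\,(n-1)^2,
\]
and (a) holds.

\medskip
In both cases, the Laplace functional of the Poisson process, the inequality $1-e^{-u}\ge u-u^2/2$ and (b) give
\[
\E e^{-\xi Y_k(t)}\le\exp\big[-(\xi-C\xi^2/2)\,\E Y_k(t)\big].
\]
Taking $\xi>0$ small and using (a), we find for large $n$
\begin{equation}
\PP(Y_k(t)<n^2)\le e^{-cn^2},\qquad t\in[t_n,t_{n+1}).\label{tail}
\end{equation}

If $Y_k<n^2$ somewhere in $[t_n,t_{n+1})$, this also happens at $t_n$ or at a recovery time in that interval. By the Mecke equation \cite[Thm.~4.1]{LP}, given a marked point, the other points form the same Poisson process. The given cluster can only increase $Y_k$. Hence the mean number of recovery times in the interval at which $Y_k<n^2$ is at most $e^{Cn}e^{-cn^2}$, by (c) and Eq.~\eqref{tail}. These bounds are summable in $n$. So for some $T\ge t_1$ the event
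\[
E_1=\{Y_k(t)\ge k(t)\text{ for all }t\ge T\}
\]
has positive probability.

It remains to start the process. Choose $d\in(0,1)$ with $\Psi_r(2d)>0$. Let $E_2$ be the event that each interval $(jd,(j+1)d]$ with $0\le jd<T$ contains at least $k(T)$ points that have $z\le1$ and a host case with period longer than $2d$. Since $\bar h>0$, we have $\PP(E_2)>0$.

Both events are preserved when points are added. The Harris inequality \cite[Thm.~20.4]{LP} therefore gives $\PP(E_1\cap E_2)\ge\PP(E_1)\PP(E_2)>0$. Independently, the first case has a period longer than $2d$ with positive probability.

Suppose all three events occur. Induction on $j$ shows that the points in $E_2$ are used and that $Y\ge k(T)$ on $[d,T]$. Thus $Y\ge k$ on $[0,T]$. Now take the points under the graph of $k$ in time order. If all those before time $s$ are used, then $Y\ge Y_k$ before $s$, and so $Y\ge k$ before $s$. A point at $s$ is then used as well, since almost surely $s$ is not a jump of $k$. Therefore $Y(t)\ge k(t)\to\infty$, and $P_\infty>0$. This proves Theorem 1.

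\subsection{Final size}\label{final}

We now prove that $\PP(Z_N=N)\to P_\infty$ for power laws with $\beta<\alpha_*$. We work in the finite network and carry the infection across successive time scales by long infectious periods. A related mechanism appears in the renewal contact process \cite{FMMV}. Set $\tau_0=1$ and fix $\beta<\gamma<\gamma'<\alpha_*$.

Call a node $T$-active if it holds at least $T^{\gamma'}$ parties in each of $(T,2T]$ and $(2T,4T]$. For fixed $\alpha$, the process $T^{-\alpha}n(T\cdot)$ converges in finite-dimensional distributions to a multiple of the inverse $\alpha$-stable subordinator \cite{MS}. With positive probability this limit increases on both $(1,2)$ and $(2,4)$. Apply Fatou's lemma to the types $\alpha>\gamma'$. For some $c_0>0$ and all large $T$, a node is then $T$-active with probability at least $2c_0$. So at least $c_0N$ nodes are $T$-active, except with probability $e^{-cN}$.

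Give each party a transmission coin for every ordered pair of nodes. Just before a party, select the infective of lowest label other than the host. If there is none, select the other node of lowest label. Mark the party if the selected node is invited and its coin towards the host succeeds. Given the clocks and the past, this has probability $q=pm/(N-1)\ge p/N$. The marks are thus independent given the clocks. While the epidemic lasts, the host of a marked party is not susceptible after it.

Let $\mathcal T$ be the time of the last recovery, and let $T_1$ be the largest power of $2$ with $T_1^\gamma\le N$. Consider a large $T\le T_1$. A $T$-active node has a marked party in $(T,2T]$ with probability at least $pT^\gamma/(2N)$. By the Chernoff bound, at least $z_T=c_0pT^\gamma/4$ nodes have such a party, except with probability $Ce^{-cT^\gamma}$. If $\mathcal T>2T$, they are all infected by time $2T$.

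The infectious periods, listed in order of infection and continued by fresh copies, are independent with tail $\Psi_r$. One of the first $\lceil z_T\rceil$ exceeds $4T$, except with probability $e^{-cT^{\gamma-\beta}}$. Hence
\[
\PP(2T<\mathcal T\le4T)\le Ce^{-cT^{\gamma-\beta}}.
\]
Summing over the powers of $2$ from $T_0$ to $T_1$, we get
\begin{equation}
\PP(2T_0<\mathcal T\le4T_1)\le\eta(T_0),\label{gap}
\end{equation}
where $\eta(T_0)\to0$ as $T_0\to\infty$, uniformly in $N$.

At the last scale, $qT_1^{\gamma'}\ge cN^{\gamma'/\gamma-1}$, so $Ne^{-qT_1^{\gamma'}}\to0$. Three events therefore have probability tending to one. First, every $T_1$-active node has a marked party in $(T_1,2T_1]$. Second, some $T_1$-active node has a period longer than $4T_1$, because $NT_1^{-\beta}\to\infty$. Let $v$ be the one of lowest label; this choice depends only on clocks and periods. Third, every other node attends a party of $v$ in $(2T_1,4T_1]$ at which the coin from $v$ to that node succeeds.

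On these events, $\mathcal T>4T_1$ implies that $v$ is infective throughout $(2T_1,4T_1]$, and so $Z_N=N$. By Appendix A, $\liminf_N\PP(\mathcal T>2T_0)\ge P_\infty$. Equation~\eqref{gap} now gives $\liminf_N\PP(Z_N=N)\ge P_\infty$. The matching upper bound follows from the definition of $P_\infty$.

\section{Conclusion}

We have proved the threshold formula \eqref{pc} for viral transmission in dinner party networks, without assuming finite means or a stationary state. It extends the finite-mean condition of Ref.~\cite{Manc} and supplies the burst term missing from the infection equation of Ref.~\cite{ZL}. For power laws, an outbreak is impossible when $\beta>\alpha_*$, and it is possible at every $p>0$ and reaches the whole network when $\beta<\alpha_*$. At $\beta=\alpha_*$ the threshold is given by Eq.~\eqref{crit}.

We have not decided the case $p=p_c$. Outside Theorem 2(ii), an outbreak means that the number of cases is unbounded as $N\to\infty$, and the final infected fraction remains to be determined.

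\section*{Appendix A}

Fix $T$, and let $\bar Z(t)$ be the mean number of cases in the branching process by time $t\le T$. Count cases as in Eqs.~\eqref{eqI} and \eqref{eqG}, bounding $\Psi_r$ by $1$ and $M_\theta$ by $U(T)$. This gives $\bar Z(t)\le1+C_T\int_0^t\bar Z\bar h$. Induction on the number of generations yields $\bar Z(t)\le e^{C_T\bar M(t)}<\infty$.

In the finite network, the schedule of a node consists of its type, its party times in $[0,T]$ and its guest lists. Schedules are independent. We examine the cases in order of infection. To examine $v$, reveal its period, its schedule and the schedules of all nodes that invite it. Call a node named if it is the first case, has a revealed schedule or appears on a revealed list. Suppose at most $\ell$ nodes are named, with $\ell$ fixed.

The unrevealed schedules remain independent. Each is conditioned only on not inviting the examined nodes, an event of probability $1-O(1/N)$. By Eq.~\eqref{sec}, a given schedule invites $v$ twice, or invites both $v$ and another named node, with probability $O(1/N^2)$.

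Up to a total variation error $O(1/N^2)$, an unnamed node therefore has type in $d\theta$ and invites $v$ during $dt$ with probability $mh_\theta(t)\mu(d\theta)\,dt/(N-1)$. By the renewal property, its later parties form a fresh renewal process. Summing over the $N-O(1)$ unnamed nodes, the Poisson approximation for independent rare events gives the invitations of rule (iii), with error $O(1/N)$.

A named node with an unrevealed schedule invites $v$ with probability $O(1/N)$. If $v$ is a guest case, its own schedule is within $O(1/N)$ of the unconditioned law, which gives rules (i) and (ii). The number of newly named nodes is tight. With probability tending to one, they are distinct and were not named before.

Thus any fixed number of examinations can be coupled with the branching process with probability tending to one. That process has finitely many cases by time $T$, so the whole history on $[0,T]$ can be coupled.

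Let $Z$ be the total number of cases in the branching process. If $Z>K$, this is already true by some finite time. If $Z\le K$, no infective remains after some finite time. Letting $T\to\infty$ in both cases gives $\PP(Z_N>K)\to\PP(Z>K)$, and so $P_\infty=\PP(Z=\infty)$.

\section*{Appendix B}

We prove property (b) when $A<\infty$. Fix $t$. For a guest case infected at $u\le t$, let $g_j(u)$ be the mean number of infectives at time $t$ in its family of depth $j$. Then $g_0(u)=\Psi_r(t-u)$ and
\[
g_j(u)=g_0(u)+pm\int_u^t\bar h(v)\Psi_r(v-u)g_{j-1}(v)\,dv.
\]
Put
\[
Q_j=\sup_{\theta,\,u\le t}\int_u^th_\theta(v-u)g_j(v)\,dv.
\]
Clearly $Q_0\le A$. Inserting the recursion and exchanging the integrals gives
\[
Q_j\le A+pmA\int_0^t\bar h\,g_{j-1}\le A+pmA\,Q_{j-1}.
\]
So each $Q_j$ is bounded uniformly in $t$.

Let $X$ count the infectives at time $t$ in the family of depth $j$ of any guest or host case. We show by induction that $\E X^2\le c_j\E X$, with $c_0=1$. Write $X=\chi+\sum_uX_u$. Here $\chi$ indicates that the case itself is infective at $t$, and $u$ runs over the parties it holds while infective.

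Each $X_u$ is a sum of $m$ terms, each of which is zero or a family count of depth $j-1$. By the Cauchy--Schwarz inequality,
\[
\E\sum_uX_u^2\le mc_{j-1}\E\sum_uX_u.
\]
After a party at $u$ the clock restarts. Even if the case never recovered, its later parties would contribute at most $pmQ_{j-1}$ in conditional mean. Hence
\[
\E\sum_{u<u'}X_uX_{u'}\le pmQ_{j-1}\E\sum_uX_u.
\]
Using $X^2\le2\chi+2(\sum_uX_u)^2$, we can take $c_j=2mc_{j-1}+4pmQ_{j-1}$. A truncated cluster consists of at most $m$ families of depth at most $J+1$, so (b) follows by Cauchy--Schwarz.

\section*{Appendix C}

Set $\tau_0=1$. The law $\Psi_\alpha$ has a decreasing failure rate, so its renewal function is concave by Brown's theorem \cite{Brown}. Thus $h_\alpha(t)\le h_\alpha(0)=\alpha$ and $h_\alpha(t)\le M_\alpha(t)/t$. Equation~\eqref{last} gives $M_\alpha(t)\le(1+t)^\alpha-1\le t^\alpha$. Consequently $U(t)<\infty$, and
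\begin{equation}
h_\alpha(t)\le t^{\gamma-1}\quad\text{for }t>0,\ \alpha\le\gamma\le1.\label{hb}
\end{equation}

Moreover,
\[
1-\hat\psi_\alpha(s)=s^\alpha\int_0^\infty e^{-z}(s+z)^{-\alpha}dz.
\]
Let $t\to\infty$ and $\alpha\to\alpha_0\in(0,1)$ together. The continuity theorem for Laplace transforms \cite{Feller} gives, for each $u>0$,
\[
t^{-\alpha}M_\alpha(tu)\to\frac{u^{\alpha_0}}{\Gamma(1+\alpha_0)\Gamma(1-\alpha_0)}.
\]
By concavity the derivatives converge too, so
\begin{equation}
t^{1-\alpha}h_\alpha(t)\to\frac{\sin\pi\alpha_0}{\pi}.\label{ha}
\end{equation}

If $\beta<\alpha_*$, then $a(t)\ge\Psi_r(t)\bar M(t)\to\infty$ by Fatou's lemma. Hence $p_c=0$.

If $\beta>\alpha_*$, choose $\beta'$ with $\alpha_*<\beta'<\min(\beta,1)$. From Eq.~\eqref{hb} and $\Psi_r(t)\le\min(1,Ct^{-\beta'})$ we get
\[
a_\alpha(t)\le C\min(t^{\alpha_*},t^{\alpha_*-\beta'}).
\]
Also $\Psi_rh_\alpha$ is bounded by the integrable function $u^{\alpha_*-1}\Psi_r(u)$. Hence $A<\infty$ and $a=b=0$.

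Finally let $\beta=\alpha_*$. Put $r=\tau_r^\beta$, $\epsilon=\beta-\alpha$ and $\epsilon'=\min(\epsilon,\beta/2)$. We have $\Psi_r(t)\le rt^{-\beta}$. Equation~\eqref{hb}, with $\gamma=\beta$ and with $\gamma=\beta-\epsilon'$, gives $A<\infty$ and
\begin{equation}
a_\alpha(t)\le Ct^{-\epsilon'},\qquad
\Psi_r(t)h_\alpha(t)\le rt^{-1-\epsilon'}.\label{bounds}
\end{equation}
As $t\to\infty$ and $\alpha\to\beta$, Eq.~\eqref{ha} and dominated convergence give
\begin{equation}
t^\epsilon a_\alpha(t)\to r\frac{\sin\pi\beta}\pi\int_0^1u^{\beta-1}(1-u)^{-\beta}du=r.\label{aa}
\end{equation}
In particular $a=r\,\mu(\{\beta\})$, which vanishes if $f<\infty$.

Write $L=\ln t$ and $v=\epsilon L$. We split Eq.~\eqref{btheta} at $u=t/2$, and use Eq.~\eqref{bounds} and $B_\alpha(t)\le1+rL$. For $L\ge1$ this gives
\begin{equation}
b_\alpha(t)\le CL\,e^{-\min(v,\,\beta L/2)}.\label{dom}
\end{equation}

Now let $v$ stay bounded. The ranges $u<L$ and $u>t/L$ contribute $O(\ln L)$ to Eq.~\eqref{btheta}. On the remaining range, Eqs.~\eqref{ha} and \eqref{aa} give, uniformly,
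\[
a_\alpha(t-u)\sim re^{-v},\qquad
\Psi_r(u)h_\alpha(u)\sim r\frac{\sin\pi\beta}\pi u^{-1-\epsilon}.
\]
Therefore, locally uniformly in $v\ge0$,
\begin{equation}
\frac{b_\alpha(t)}L\to r^2\,\frac{\sin\pi\beta}\pi\,\frac{e^{-v}-e^{-2v}}v,\label{loc}
\end{equation}
where the last factor equals $1$ at $v=0$.

Let $\nu_L$ be $L$ times the law of $v$. Then $b(t)=\int(b_\alpha(t)/L)\,d\nu_L$, and $\nu_L[0,v]\to fv$ for $v>0$. If $f=\infty$, the range $v\le1$ already gives $b=\infty$.

If $f<\infty$, then $\nu_L[0,v]\le Cv$ for all $v$. By Eq.~\eqref{dom}, the range $v>K$ contributes at most $C(1+K)e^{-K}+o(1)$. Letting $t\to\infty$ and then $K\to\infty$, we obtain
\begin{align}
b&=r^2f\,\frac{\sin\pi\beta}\pi\int_0^\infty\frac{e^{-v}-e^{-2v}}v\,dv\nonumber\\
&=r^2f\,\frac{\sin\pi\beta}\pi\,\ln2.
\end{align}
With $a=0$, Eq.~\eqref{pc} reads $p_c=1/(m\sqrt b)$, which is Eq.~\eqref{crit}.

When $f>0$, the types with $\epsilon\le1/\ln u$ give $\bar h(u)\Psi_r(u)\ge c/(u\ln u)$ for large $u$. By rule (iii), a case infected at time $s$ then has a mean number of offspring at least
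\[
pm\int_s^\infty\bar h(u)\Psi_r(u-s)\,du\ge pm\int_s^\infty\bar h\,\Psi_r=\infty.
\]

\end{document}
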